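\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\bar{\mathcal{D}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dz}{d\zeta^{(-4)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\boldmath $\mathcal{N}=2$ AdS higher spins and their hypermultiplet couplings\\ in harmonic superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct manifestly $OSp(2|4)$ invariant off-shell actions for the massless $\mathcal N=2$ supermultiplets $(s,s-\frac12,s-\frac12,s-1)$ in AdS$_4$, for every integer $s\ge2$. The AdS curvature forbids analytic superfields with Lorentz indices. We replace them by quartets of superfields on which the spinor derivatives $\cD^+,\bD^+$ act algebraically, and which carry the same free data as the analytic prepotentials of flat superspace. The covariantized flat action is not gauge invariant. Its variation is cancelled by a single analytic superspace term with coefficient $2s-1$, which vanishes in the flat limit. We prove that the component theory is the ghost-free sum of the AdS Fronsdal and Fang--Fronsdal actions. We also find the off-shell cubic coupling of each of these multiplets to the AdS hypermultiplet of arbitrary mass.
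\end{abstract}

\section{Introduction}

Harmonic superspace (HSS) \cite{GIKOS,book} describes $\mathcal N=2$ gauge theories through unconstrained analytic prepotentials. On the Minkowski background such a description is known for all massless multiplets of integer highest spin \cite{BIZ1} and for their hypermultiplet couplings \cite{BIZ2,BIZ3}. It has been extended to five dimensions \cite{BKS}, to BPS multiplets \cite{Z26} and to conformal higher spins \cite{BIZ4,IZ26}.

Much less is known in AdS$_4$, the natural background for higher-spin interactions. Ivanov and Zaigraev \cite{IZ} formulated the AdS hypermultiplet in HSS and found its mass term and the invariant analytic measure. Gargett and Samsonov \cite{GS} gave a covariant form of the analytic action principle, and the geometry was developed further in \cite{KK}. The step from the hypermultiplet to higher-spin gauge multiplets was posed as a problem in \cite{IZ} and is listed as open in the review \cite{BI26}. Outside HSS, these multiplets have actions in terms of $\mathcal N=1$ superfields \cite{KS,GKS} and manifestly $OSp(2|4)$ invariant equations of motion \cite{SS}. A manifestly invariant action is known for $s=2$ \cite{BK}, and a route to higher $s$ through conformal prepotentials was proposed in \cite{KR}. To our knowledge, no manifestly invariant action has been found for $s\geq3$.

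In this paper we solve the problem for all integer $s\ge2$. Our results are the following.
\begin{itemize}
\item We find the AdS counterparts of the analytic higher-spin prepotentials, eq.~\eqref{mult}.
\item We construct their action, eq.~\eqref{action}, and prove its gauge invariance.
\item We prove that this action describes the massless AdS fields of spins $s,s-\frac12,s-\frac12,s-1$ and nothing else.
\item We couple each multiplet to the hypermultiplet of arbitrary mass, eq.~\eqref{vertex}.
\end{itemize}

Our starting point is the obstruction to a direct covariantization of \cite{BIZ1}. In AdS the derivatives $\cD^+_\alpha$ anticommute into Lorentz generators, so they can annihilate only scalars. We therefore let them act on the prepotentials by a finite-dimensional representation of the algebra they generate. This is similar in spirit to the use of superindices on superconformal analytic superspaces \cite{HH}. Two other tools are adapted from earlier work. These are the longitudinal and transverse constraints of $\mathcal N=1$ AdS superspace \cite{IS,KS}, and the spinor potentials for analytic vielbeins \cite{Zupnik,BIZ3}. We work with covariant derivatives, as in \cite{KT,GS}, and do not use the superconformal coordinates of \cite{IZ}.

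Section \ref{s2} sets up the superspace. The prepotentials are defined in section \ref{s3} and the action is constructed in section \ref{s4}. Section \ref{s5} treats the component fields and section \ref{s6} the hypermultiplet couplings. Appendix \ref{appA} proves some identities, and appendix \ref{appB} computes the auxiliary field sector.

\section{$\mathcal N=2$ AdS harmonic superspace}\label{s2}

The geometry of AdS$^{4|8}$ is fixed by a constant real triplet $c^{ij}$ \cite{KT}. We write $c^{\pm\pm}=c^{ij}u^\pm_iu^\pm_j$ and $c^{+-}=c^{ij}u^+_iu^-_j$. We use the derivatives $\cD^\pm_\alpha$ and $\bD^\pm_\da$ of \cite{GS}, divided by $\sqrt2$ and $-i\sqrt2$ respectively. They obey
\begin{equation}\label{alg}
\begin{aligned}
&\{\cD^+_\alpha,\cD^+_\beta\}=2c^{++}M_{\alpha\beta},&&
\{\cD^+_\alpha,\cD^-_\beta\}=2c^{+-}M_{\alpha\beta}+\varepsilon_{\alpha\beta}I,\\
&\{\cD^+_\alpha,\bD^+_\da\}=0,&&
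\{\cD^+_\alpha,\bD^-_\da\}=-\{\cD^-_\alpha,\bD^+_\da\}=\nabla_{\alpha\da},\\
&[I,\cD^+_\alpha]=c^{++}\cD^-_\alpha-c^{+-}\cD^+_\alpha,\quad&&
[\cD^+_\alpha,\nabla_{\beta\db}]=-\varepsilon_{\alpha\beta}\big(c^{++}\bD^-_\db-c^{+-}\bD^+_\db\big).
\end{aligned}
\end{equation}
Further relations follow from $[D^{--},\cD^+_\alpha]=\cD^-_\alpha$ and from the \emph{mirror map}. This map exchanges dotted and undotted indices and sends $\cD\leftrightarrow\bD$, $\nabla\to-\nabla$. The $SO(2)$ generator acts on the harmonics,
\begin{equation}\label{I}
I=c^{++}D^{--}-c^{+-}D^0-c^{--}D^{++}.
\end{equation}
Any action built from these derivatives is manifestly $OSp(2|4)$ invariant.

Dotted and undotted indices are moved by the same rule, $\xi_\alpha=\varepsilon_{\alpha\beta}\xi^\beta$ and $\xi^\alpha=\varepsilon^{\alpha\beta}\xi_\beta$. We contract all Lorentz indices of a superfield with commuting spinors $y^\alpha,\bar y^\da$. A polynomial of degree $k$ in $y$ and $l$ in $\bar y$ is said to be of type $(k,l)$. With $\partial_\alpha=\partial/\partial y^\alpha$ and $N=y^\alpha\partial_\alpha$ we have $M_{\alpha\beta}F=-y_{(\alpha}\partial_{\beta)}F$ and $\partial^\alpha y_\alpha=-(N+2)$. Define
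\begin{equation}
a=y^\alpha\cD^+_\alpha,\qquad b=\partial^\alpha\cD^+_\alpha,\qquad
a^-=y^\alpha\cD^-_\alpha,\qquad b^-=\partial^\alpha\cD^-_\alpha,\qquad
\cD^2=\cD^{+\alpha}\cD^+_\alpha ,
\end{equation}
and denote their mirror images by bars. The operators $a,b$ anticommute with $\bar a,\bar b$. As shown in appendix \ref{appA},
\begin{gather}
a^2=b^2=0,\qquad ab=\tfrac12N\big(\cD^2+(N+2)c^{++}\big),\qquad ba=-\tfrac12(N+2)\big(\cD^2-Nc^{++}\big),\label{ab}\\
(N+1)\cD^+_\alpha=\partial_\alpha a-y_\alpha b,\label{split}\\
\cD^2D^{--}=D^{--}\cD^2-2\cD^{-\alpha}\cD^+_\alpha-2I.\label{D2D}
\end{gather}

For superfields of the same type we introduce the contraction and its integral,
\begin{equation}
\la F,F'\ra=F(\partial^\alpha,\bar\partial^\da)\,F'(y,\bar y),\qquad
(F,F')=\int d^4x\,d^8\theta\,du\,E\,\la F,F'\ra .
\end{equation}
They satisfy $\la y_\alpha F,F'\ra=\la F,\partial_\alpha F'\ra$ and $\la\partial_\alpha F,F'\ra=-\la F,y_\alpha F'\ra$. If $|F|$ is the Grassmann parity, integration by parts gives
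\begin{equation}\label{parts}
(aF,F')=-(-1)^{|F|}(F,bF'),\qquad (bF,F')=(-1)^{|F|}(F,aF').
\end{equation}
In particular, $ab$ and $ba$ are symmetric operators.

The operator $\Delta=\frac14(\cD^2+2c^{++})(\bD^2+2c^{++})$ maps scalars to analytic scalars. The integral of an analytic Lagrangian is \cite{Butter,GS}
\begin{equation}\label{anint}
\int\dz\,\mathcal L=\int d^4x\,d^8\theta\,du\,E\,\frac{\Theta}{\Delta\Theta}\,\mathcal L ,
\end{equation}
and it does not depend on the scalar $\Theta$. For $\Theta\propto(\theta^-)^2(\bar\theta^-)^2$ the denominator is $1$ plus a nilpotent term, so the integrand is smooth on $S^2$. The function $c^{++}$ vanishes only at two points of $S^2$, which we call the poles. If $\mathcal L$ vanishes near the poles, we may take $\Theta=1$, and then $\Theta/\Delta\Theta=(c^{++})^{-2}$.

We shall use the following \emph{cutoff argument}. Consider an identity between integrals with smooth integrands. Suppose that it is linear in some superfield which is not acted on by $D^{\pm\pm}$. It is then enough to prove the identity when this superfield vanishes near the poles. Indeed, we can multiply the superfield by a cutoff $f(c^{+-})$, which commutes with all spinor derivatives, and then let $f\to1$.

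\section{Analytic higher-spin prepotentials}\label{s3}

Put $n=s-1\geq1$. An \emph{analytic multiplet} of harmonic charge $r$ is a quartet $G=(A,B,\bar B,C)$. The bosonic members $A,C$ have charge $r$ and types $(n,n)$, $(n-1,n-1)$. The fermionic members $B,\bar B$ have charge $r+1$ and types $(n-1,n)$, $(n,n-1)$. They obey
\begin{equation}\label{mult}
\begin{aligned}
&\cD^+_\alpha A=-y_\alpha B,&&\cD^+_\alpha B=c^{++}\partial_\alpha A,&&\cD^+_\alpha C=\partial_\alpha\bar B,&&\cD^+_\alpha\bar B=-c^{++}y_\alpha C,\\
&\bD^+_\da A=-\bar y_\da\bar B,&&\bD^+_\da\bar B=c^{++}\bar\partial_\da A,&&\bD^+_\da C=-\bar\partial_\da B,&&\bD^+_\da B=c^{++}\bar y_\da C .
\end{aligned}
\end{equation}
The mirror map acts on this system by $B\leftrightarrow\bar B$ and $C\to-C$. Both $D^{++}$ and multiplication by $c^{--}$ map analytic multiplets to analytic multiplets.

The system \eqref{mult} is integrable. Applying a second derivative gives $\{\cD^+_\alpha,\cD^+_\beta\}=-2c^{++}y_{(\alpha}\partial_{\beta)}$ and $\{\cD^+_\alpha,\bD^+_\da\}=0$ on each member, as \eqref{alg} requires. By the Frobenius theorem, the solutions are parametrized by \emph{arbitrary} values of the four members at $\theta^-=\bar\theta^-=0$. In this sense $G$ consists of four unconstrained analytic superfields. Away from the poles, \eqref{mult} says that $G$ is an irreducible tensor of the algebra $\mathfrak{osp}(1|2)\oplus\mathfrak{osp}(1|2)$ generated by $\cD^+$ and $\bD^+$.

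At $c^{ij}=0$ we can set $\cD^+_\alpha=\partial/\partial\theta^{-\alpha}$ and $\bD^+_\da=\partial/\partial\bar\theta^{-\da}$. The general solution is then
\begin{equation}\label{flat}
A=h_A-(\theta^-y)B-(\bar\theta^-\bar y)\bar B,\qquad
C=h_C+(\theta^-\partial)\bar B-(\bar\theta^-\bar\partial)B,
\end{equation}
where $(\theta y)=\theta^\alpha y_\alpha$, $(\theta\partial)=\theta^\alpha\partial_\alpha$, and $h_A,h_C,B,\bar B$ are analytic. For $r=2$ these are, up to normalization, the prepotentials of \cite{BIZ1}.

Tilde conjugation exchanges $y$ and $\bar y$. In our normalization it sends $\cD F$ to $i(-1)^{|F|}\bD\widetilde F$ and $\bD F$ to $-i(-1)^{|F|}\cD\widetilde F$. For even $r$ the system \eqref{mult} is therefore compatible with the reality conditions $\widetilde A=A$, $\widetilde C=C$, $\widetilde B=i\bar B$.

\medskip
\noindent\textbf{Spinor potential}
\smallskip

By \eqref{split}, the system \eqref{mult} is equivalent to
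\begin{equation}\label{mult2}
\begin{gathered}
aA=bB=bC=a\bar B=0,\\
bA=(n+1)B,\qquad aB=nc^{++}A,\qquad aC=n\bar B,\qquad b\bar B=(n+1)c^{++}C,
\end{gathered}
\end{equation}
together with the mirror equations. On superfields of degree $n$ and $n-1$ in $y$, respectively, we define
\begin{equation}\label{UV}
\cU=\frac{ab}{n}=\tfrac12\big(\cD^2+(n+2)c^{++}\big),\qquad
\cV=\frac{ba}{n+1}=-\tfrac12\big(\cD^2-(n-1)c^{++}\big).
\end{equation}
Equation \eqref{ab} gives $b\,\cU=(n+1)c^{++}b$, $\cU a=(n+1)c^{++}a$, $a\cV=nc^{++}a$ and $\cV b=nc^{++}b$. It follows that any odd superfield $\Psi$ of type $(n,n-1)$ generates a complex solution $G[\Psi]$ of \eqref{mult2}:
\begin{equation}\label{pot}
A=\bar a\,\cU\Psi,\qquad B=-c^{++}\bar ab\Psi,\qquad \bar B=\bar\cV\cU\Psi,\qquad C=\bar\cV b\Psi .
\end{equation}
Away from the poles every multiplet has this form, with $\Psi=\bar B/[n(n+1)(c^{++})^2]$. For the multiplet \eqref{pot} and arbitrary superfields $X,Y$, the rules \eqref{parts} give
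\begin{equation}\label{adj}
(A,X)=(\Psi,\cU\bar bX),\qquad (C,Y)=-(\Psi,\bar\cV aY).
\end{equation}

\medskip
\noindent\textbf{Invariant product}
\smallskip

Two multiplets have the symmetric product
\begin{equation}\label{P}
\cP(G,G')=c^{++}\la A,A'\ra-\la B,B'\ra-\la\bar B,\bar B'\ra-c^{++}\la C,C'\ra .
\end{equation}
In appendix \ref{appA} we prove that $\cP$ is an analytic scalar, and that
\begin{equation}\label{PPsi}
\int\dz\,\cP(G[\Psi],G')=(\Psi,\bar B').
\end{equation}

\section{Invariant action}\label{s4}

The gauge field of the spin $s$ supermultiplet is a real analytic multiplet $G$ of charge $2$. Its gauge transformation is
\begin{equation}\label{gauge}
\delta G=D^{++}\Lambda,
\end{equation}
where $\Lambda=(\Lambda_A,\Lambda_B,\bar\Lambda_B,\Lambda_C)$ is a real analytic multiplet of charge $0$. As usual, the equations
\begin{equation}\label{zc}
D^{++}A^{--}=D^{--}A,\qquad D^{++}C^{--}=D^{--}C
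\end{equation}
have unique solutions $A^{--},C^{--}$ of charge $-2$. Our main result is the action
\begin{equation}\label{action}
\boxed{\;S_s=\int d^4x\,d^8\theta\,du\,E\,\Big[\la A,A^{--}\ra+\la C,C^{--}\ra\Big]-(2s-1)\int\dz\,c^{--}\,\cP(G,G)\;}
\end{equation}
It is real and manifestly $OSp(2|4)$ invariant. At $c^{ij}=0$ the last term disappears, and \eqref{action} becomes the action of \cite{BIZ1} up to normalizations. We now show that it is invariant under \eqref{gauge}.

Any superfield of charge $2$ can be written as $A=D^{++}v$, and then $A^{--}=D^{--}v$. Hence $(A_1,A_2^{--})=-(v_1,D^{++}D^{--}v_2)$ is symmetric in $A_1,A_2$, and the same holds for $C$. The general variation is therefore
\begin{equation}\label{var}
\tfrac12\delta S_s=(\delta A,A^{--})+(\delta C,C^{--})-(2n+1)\int\dz\,c^{--}\cP(\delta G,G).
\end{equation}
We substitute \eqref{gauge}, integrate $D^{++}$ by parts and use \eqref{zc}:
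\begin{equation}
-\tfrac12\delta S_s=(\Lambda_A,D^{--}A)+(\Lambda_C,D^{--}C)-(2n+1)\int\dz\,\cP\big(\Lambda,D^{++}(c^{--}G)\big).
\end{equation}
By the cutoff argument it suffices to take $\Lambda=G[\Psi]$. In view of \eqref{adj} and \eqref{PPsi}, gauge invariance then follows from the identity
\begin{equation}\label{key}
\cU\bar b\,D^{--}A-\bar\cV a\,D^{--}C=(2n+1)\,D^{++}(c^{--}\bar B).
\end{equation}

To prove \eqref{key}, we first note the following consequences of \eqref{mult}:
\begin{equation}
\cD^2A=nc^{++}A,\quad \cD^{-\alpha}\cD^+_\alpha A=a^-B,\quad
\bD^2C=-(n+1)c^{++}C,\quad \bD^{-\da}\bD^+_\da C=\bar b^-B .
\end{equation}
Together with \eqref{D2D}, \eqref{UV} and $D^{--}c^{++}=2c^{+-}$, they give
\begin{align}
\cU D^{--}A&=(n+1)c^{++}D^{--}A+(nc^{+-}-I)A-a^-B,\label{k1}\\
\bar\cV D^{--}C&=nc^{++}D^{--}C+\big((n+1)c^{+-}+I\big)C+\bar b^-B.\label{k2}
\end{align}
We apply $\bar b$ to \eqref{k1}, apply $a$ to \eqref{k2}, and subtract. Since $\bar bA=(n+1)\bar B$ and $aC=n\bar B$, the explicit $c^{+-}$ terms cancel. The other terms are
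\begin{equation}
\begin{aligned}
&\bar bD^{--}A=(n+1)D^{--}\bar B-\bar b^-A,&&aD^{--}C=nD^{--}\bar B-a^-C,\\
&\bar bIA=(n+1)(I+c^{+-})\bar B-c^{++}\bar b^-A,\qquad&&aIC=n(I+c^{+-})\bar B-c^{++}a^-C,
\end{aligned}
\end{equation}
and, because $\{\bar b,a^-\}+\{a,\bar b^-\}=0$,
\begin{equation}
(\bar ba^-+a\bar b^-)B=-(a^-\bar b+\bar b^-a)B=c^{++}\big[(n+1)a^-C-n\bar b^-A\big].
\end{equation}
The coefficient of $c^{++}\bar b^-A$ in the difference is $-(n+1)+1+n=0$. That of $c^{++}a^-C$ is $n+1-(n+1)=0$. What remains is
\begin{equation}
(2n+1)\big(c^{++}D^{--}-I-c^{+-}\big)\bar B=(2n+1)\big(c^{--}D^{++}+2c^{+-}\big)\bar B,
\end{equation}
where we used \eqref{I} and $D^0\bar B=3\bar B$. Since $D^{++}c^{--}=2c^{+-}$, this is \eqref{key}. Thus \emph{the action \eqref{action} is gauge invariant for every $s\geq2$}.

The calculation also explains the last term of \eqref{action}. The anticommutator of spinor derivatives produces the generator $I$, which contains $c^{--}D^{++}$. This piece spoils the invariance of the first two terms, and it has no analogue in flat superspace.

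For $\delta G=G[\Psi]$, eq.~\eqref{var} gives $\delta S_s=2(\Psi,\cE^+)$. The equations of motion are therefore
\begin{equation}\label{eom}
\cE^+:=\cU\bar b\,A^{--}-\bar\cV a\,C^{--}-(2s-1)\,c^{--}\bar B=0
\end{equation}
and its mirror image. The cutoff argument shows that there are no further conditions. The identity \eqref{key} states that $D^{++}\cE^+=0$ off shell, so $\cE^+$ is linear in the harmonics.

\section{The component contents}\label{s5}

We now show that \eqref{action} describes the required fields. We use the following classical results \cite{F,FF,Curt}. In flat space, the Fronsdal and Fang--Fronsdal Lagrangians are the only gauge invariant ones with two and one derivatives respectively, up to a factor and a divergence. For $p^2\ne0$ their equations have only pure gauge solutions. Both have gauge invariant AdS extensions \cite{FAdS,FFAdS}.

\medskip
\noindent\textbf{Wess--Zumino gauge}
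\smallskip

The independent components of a multiplet are the values at $\theta=0$ of antisymmetrized products of $\cD^-,\bD^-$ acting on its members. They are arbitrary tensor fields on AdS$_4\times S^2$. We label them by the corresponding coefficients in the $\theta^+$ expansion of \eqref{flat}. We assign dimension $-1$ to $A$ and $C$, dimension $\frac12$ to spinor derivatives, and dimension $1$ to $\nabla$ and $c^{ij}$.

At $c^{ij}=0$ the transformation \eqref{gauge} reads
\begin{equation}\label{flatgauge}
\begin{aligned}
\delta h_A&=\mathfrak D\lambda_A-(\theta^+y)\Lambda_B-(\bar\theta^+\bar y)\bar\Lambda_B,\qquad&\delta B&=\mathfrak D\Lambda_B,\\
\delta h_C&=\mathfrak D\lambda_C+(\theta^+\partial)\bar\Lambda_B-(\bar\theta^+\bar\partial)\Lambda_B,&\delta\bar B&=\mathfrak D\bar\Lambda_B .
\end{aligned}
\end{equation}
Here $\lambda_A,\lambda_C$ are the $\theta^-$ independent parts of $\Lambda_A,\Lambda_C$, and $\mathfrak D=\partial^{++}+k\,\theta^{+\alpha}\bar\theta^{+\da}\nabla_{\alpha\da}$ with a constant $k\ne0$. Let $\delta_0$ be \eqref{flatgauge} without the $\nabla$ terms.

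In AdS, the variation of a component is found by moving $D^{++}$ through the $\cD^-$'s and using \eqref{alg} and \eqref{mult}. The result is $\delta_0$ plus terms containing $\nabla$ or $c^{ij}$. Such terms involve only parameters of strictly lower dimension. By induction on the dimension, the image of $\delta_0$ can be gauged away algebraically. The residual parameters are labelled by the kernel of $\delta_0$.

On functions of charge $r$, the operator $\partial^{++}$ has a kernel of isospin $r/2$ for $r\ge0$, and a cokernel of isospin $-r/2-1$ for $r\le-2$. Its kernel on $\Lambda_B$ is thus
\[
\epsilon^iu^+_i+\theta^{+\alpha}l_\alpha+\bar\theta^{+\da}l'_\da .
\]
Put $t^{\pm\pm}=\theta^{\pm\alpha}\theta^\pm_\alpha$, with mirror images $\bar t^{\pm\pm}$. The parameters $y^\alpha l_\alpha$, $\bar\partial^\da l'_\da$ and their conjugates remove the $t^{++}$ and $\bar t^{++}$ terms of $h_A$ and $h_C$. The parameter $\bar y^\da l'_\da$ removes the part of type $(n-1,n+1)$ from the $\theta^+\bar\theta^+$ term of $h_A$. The parameter $\partial^\alpha l_\alpha$ removes the part of type $(n-2,n)$ from that of $h_C$. We arrive at the same gauge as in flat space \cite{BIZ1}:
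\begin{equation}\label{WZ}
\begin{aligned}
h_A&=\theta^{+\alpha}\bar\theta^{+\da}\Phi_{\alpha\da}+\bar t^{++}\theta^{+\alpha}\psi^-_\alpha+t^{++}\bar\theta^{+\da}\bar\psi^-_\da+t^{++}\bar t^{++}V^{--},\\
h_C&=\theta^{+\alpha}\bar\theta^{+\da}\Phi'_{\alpha\da}+\bar t^{++}\theta^{+\alpha}\rho^-_\alpha+t^{++}\bar\theta^{+\da}\bar\rho^-_\da+t^{++}\bar t^{++}V'^{--},\\
B&=\bar t^{++}\theta^{+\alpha}P_\alpha+t^{++}\bar\theta^{+\da}T_\da+t^{++}\bar t^{++}\chi^- .
\end{aligned}
\end{equation}
Here $\psi^-=\psi^iu^-_i$, $V^{--}=V^{ij}u^-_iu^-_j$, and so on. The field $\Phi$ contains only the types $(s,s)$ and $(s-2,s-2)$. The field $\Phi'$ contains only $(s-1,s-1)$ and $(s-3,s-3)$. Types with a negative entry are absent.

The residual parameters are the lowest components $\xi,\xi'$ of $\lambda_A,\lambda_C$, and the doublet $\epsilon^i$. To preserve \eqref{WZ} at $c^{ij}=0$, the latter must enter as
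\[
\Lambda_B=\epsilon^+-k\theta^{+\alpha}\bar\theta^{+\da}\nabla_{\alpha\da}\epsilon^-,\qquad \lambda_A=(\theta^+y)\epsilon^-,\qquad \lambda_C=(\bar\theta^+\bar\partial)\epsilon^- .
\]
Then \eqref{flatgauge} gives
\begin{equation}\label{res}
\delta\Phi_{\alpha\da}=k\nabla_{\alpha\da}\xi,\quad\delta\Phi'_{\alpha\da}=k\nabla_{\alpha\da}\xi',\quad
\delta\bar\psi^i_\da=k\,y^\alpha\nabla_{\alpha\da}\epsilon^i,\quad\delta\rho^i_\alpha=-k\,\bar\partial^\da\nabla_{\alpha\da}\epsilon^i,
\end{equation}
where the first two are projected on the surviving types. Thus $\Phi$ and $\Phi'$ are Fronsdal fields of spins $s$ and $s-1$. The components $\bar y^\da\bar\psi^i_\da$, $\bar\partial^\da\bar\psi^i_\da$, $\partial^\alpha\rho^i_\alpha$ and their conjugates form a doublet of Fang--Fronsdal fields of spin $s-\frac12$. The remaining part of $\rho$ can be traded for the invariant combination
\begin{equation}\label{rhohat}
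\hat\rho^i=\bar\partial^\da\bar\psi^i_\da+y^\alpha\rho^i_\alpha .
\end{equation}

\medskip
\noindent\textbf{Elimination of auxiliary fields}
\smallskip

Equations \eqref{zc} are solved pointwise in superspace, and all $\theta$ expansions terminate. The component Lagrangian is therefore local, AdS covariant and polynomial in $c^{ij}$. It is $SU(2)$ invariant if $c^{ij}$ is rotated together with the fields. It has dimension $2$, while
\[
[\Phi]=[\Phi']=0,\qquad[\psi]=[\rho]=\tfrac12,\qquad[V]=[V']=[P]=[T]=1,\qquad[\chi]=\tfrac32 .
\]
Hence the terms quadratic in $V,V',P,T$, and all terms containing $\chi$, involve neither $\nabla$ nor $c^{ij}$. They can be computed in flat space on constant fields.

This is done in appendix \ref{appB}. The quadratic form in $V,V',P,T$ is nondegenerate, and $\chi$ is a Lagrange multiplier for $\hat\rho$. All these fields can thus be eliminated algebraically. The result is a gauge invariant Lagrangian for the gauge fields alone, again polynomial in $c^{ij}$.

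The bosonic gauge fields and their parameters are $SU(2)$ singlets. So no terms linear in $c^{ij}$ can occur in their Lagrangian or their transformations. Lorentz invariance forbids mixing of $\Phi$ with $\Phi'$ in terms with zero or two derivatives. The two-derivative terms are multiples of the Fronsdal ones, by their flat space invariance. If we subtract the same multiples of the AdS Fronsdal Lagrangians, the difference is an algebraic expression invariant under \eqref{res}. It must vanish.

For the fermions, $SU(2)$ invariance makes the kinetic term a multiple of two equal Fang--Fronsdal terms. Dimensions and Lorentz types allow just one correction to \eqref{res} for these fields. It is a term $\nu\,c^{ij}\bar\epsilon_j$ in the variation of $\bar\partial^\da\bar\psi^i_\da$, with a number $\nu$. The only other possible terms in the Lagrangian are mass terms linear in $c^{ij}$. In a frame with $c^{ij}\propto\delta^{ij}$ this is two copies of the ansatz for the AdS Fang--Fronsdal theory \cite{FFAdS}. Invariance at first order in $c^{ij}$ fixes the mass terms in terms of $\nu$, because no algebraic term is invariant by itself. Invariance at second order fixes $|\nu|$, and the phase of $\nu$ can be absorbed in the fields.

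We conclude that, after elimination of the auxiliary fields,
\begin{equation}\label{comp}
S_s=\kappa_1\,S^{\rm AdS}_{(s)}+\kappa_2\sum_{i=1,2}S^{{\rm AdS},\,i}_{(s-1/2)}+\kappa_3\,S^{\rm AdS}_{(s-1)},
\end{equation}
where the standard massless actions appear on the right. The numbers $\kappa_1,\kappa_2,\kappa_3$ do not depend on $c^{ij}$.

\medskip
\noindent\textbf{Absence of ghosts}
\smallskip

The coefficients can be examined in flat space. Consider the solutions with momentum $p$, $p^2\neq0$, modulo gauge transformations. They form a module for the Clifford algebra of supercharges, so they contain equally many bosons and fermions. Modulo gauge transformations, the fields in \eqref{comp} have $2n^2+2n+5$ bosonic and $8(n^2+n+1)$ fermionic components.

If $\kappa_2=0$, all the fermionic components would be solutions. They outnumber the bosons, so this is impossible. Hence $\kappa_2\ne0$, and there are no fermionic solutions. Then there are no bosonic solutions either, which forces $\kappa_1\neq0$ and $\kappa_3\neq0$.

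For $p^2=0$, the states of helicities $s,s-\frac12,s-\frac12,s-1$ are generated from one of them by the two active supercharges. The action defines an invariant Hermitian form on these states. The supercharges anticommute with their adjoints into the energy, so all four norms have the same sign. Thus \emph{up to an overall constant, \eqref{action} is a ghost-free action for the massless AdS supermultiplet $(s,s-\frac12,s-\frac12,s-1)$}.

Off shell, \eqref{WZ} contains $8[s^2+(s-1)^2]$ bosonic degrees of freedom and as many fermionic ones. For $s=2$ this is the $40+40$ multiplet of supergravity.

\section{Hypermultiplet couplings}\label{s6}

The hypermultiplet is an analytic scalar $q^+$ with the action $-\int\dz\,\tilde q^+D^{++}q^+$. As in \cite{KT,IZ}, it becomes massive when the $SO(2)$ generator also rotates its phase. Accordingly, on $q^+$ we add $i\mu$ to the right-hand side of \eqref{I}, with an arbitrary real $\mu$. The algebra \eqref{alg} is unchanged.

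We first build an analytic multiplet from $q^+$. Let $\nabla=y^\alpha\bar y^\da\nabla_{\alpha\da}$. By \eqref{alg}, this operator commutes with $a,\bar a,a^-,\bar a^-$, and
\begin{equation}\label{jet}
\cD^+_\alpha\nabla^nq^+=-nc^{++}y_\alpha\,\bar a^-\nabla^{n-1}q^+,\qquad
\bD^+_\da\nabla^nq^+=nc^{++}\bar y_\da\,a^-\nabla^{n-1}q^+ .
\end{equation}
Hence $X=\nabla^nq^+$ obeys $aX=\bar aX=0$. By \eqref{ab}, this implies $\cU X=\bar\cU X=(n+1)c^{++}X$. Away from the poles, $X$ is then the first member of $G[\Psi]$ with $\Psi=\bar bX/[n(n+1)^2(c^{++})^2]$. The other members are fixed by \eqref{mult2} and \eqref{jet}:
\begin{equation}\label{Gq}
G_q=\Big(\nabla^nq^+,\;\;nc^{++}\bar a^-\nabla^{n-1}q^+,\;\;-nc^{++}a^-\nabla^{n-1}q^+,\;\;-\frac{n}{n+1}\,b\,a^-\nabla^{n-1}q^+\Big).
\end{equation}
These expressions are smooth at the poles, so $G_q$ is an analytic multiplet everywhere.

Both fermionic members of $G_q$ contain a factor $c^{++}$. We can therefore write $\cP(G,G_q)=c^{++}\widehat Gq^+$, where
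\begin{equation}\label{Ghat}
\widehat Gq^+=\la A,\nabla^nq^+\ra-n\la B,\bar a^-\nabla^{n-1}q^+\ra+n\la\bar B,a^-\nabla^{n-1}q^+\ra+\frac{n}{n+1}\la C,b\,a^-\nabla^{n-1}q^+\ra .
\end{equation}
Since $\cP$ is analytic, $\widehat G$ is a regular differential operator on analytic superfields. It is real when $G$ is real.

A multiplet is determined by its first member, and $D^{++}$ commutes with $\nabla$. Hence $D^{++}G_q=G_{D^{++}q}$. The Leibniz rule for $\cP$ now gives
\begin{equation}\label{comm}
[D^{++},\widehat\Lambda]=\widehat{D^{++}\Lambda}.
\end{equation}
Let $T$ denote transposition with respect to the integral \eqref{anint}. Since $(D^{++})^T=-D^{++}$, the operator $\widehat\Lambda^T$ satisfies the transpose of \eqref{comm} with the same sign. Define
\begin{equation}\label{vertex}
S_q=-\int\dz\,\tilde q^+\big(D^{++}+g\,H_G\big)q^+,\qquad
H_G=\eta\,\widehat G-\bar\eta\,\widehat G^T,\qquad\eta=\tfrac12\,i^{\,n-1},
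\end{equation}
with a real coupling constant $g$. This action is real, because the conjugate of $\int\tilde q^+\widehat Gq^+$ is $-\int\tilde q^+\widehat G^Tq^+$.

We supplement \eqref{gauge} by $\delta q^+=-gH_\Lambda q^+$, whose conjugate is $\delta\tilde q^+=gH_\Lambda^T\tilde q^+$. Then
\begin{equation}
\delta S_q=-g\int\dz\,\tilde q^+\big(H_{D^{++}\Lambda}-[D^{++},H_\Lambda]\big)q^++O(g^2)=O(g^2).
\end{equation}
Thus \emph{\eqref{vertex} is a consistent off-shell cubic coupling for every $s$ and every mass}.

The vertex is non-trivial. The parameter $\xi$ acts on the physical scalars $f^i$ as $-g\,i^{\,n-1}\la\xi,\nabla^nf^i\ra$, plus terms with fewer derivatives of $f^i$. When $\xi$ is a Killing tensor this variation does not vanish on shell, so no local field redefinition can remove the vertex. In the flat limit the last term of \eqref{Ghat} becomes $-n\la C,\nabla^{n-1}Iq^+\ra$ and $I$ becomes the central charge. We then recover the structure of the couplings of \cite{BIZ2}.

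\section{Conclusions}

We have extended the AdS harmonic formalism from the hypermultiplet to all massless $\mathcal N=2$ multiplets of integer highest spin $s\geq2$, together with their cubic hypermultiplet couplings. Two modifications of the flat theory were needed. Analyticity is replaced by the system \eqref{mult}, and the action acquires the analytic term in \eqref{action}. The following questions are not addressed here.

\smallskip
$\bullet$ \textit{Half-integer highest spins.} The system \eqref{mult} stays integrable when the degrees in $y$ and $\bar y$ are different. We have not constructed actions for such multiplets.

\smallskip
$\bullet$ \textit{Analytic coordinates.} It would be useful to solve \eqref{mult} explicitly in the coordinates of \cite{IZ} and to relate the solution to the conformal prepotentials of \cite{BIZ4}.

\smallskip
$\bullet$ \textit{Higher orders.} The vertex \eqref{vertex} is gauge invariant to first order in $g$. The next order requires the commutator algebra of the operators $H_\Lambda$ and self-interactions of the gauge multiplets.

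\appendix

\section{Some useful relations}\label{appA}

The first relation in \eqref{alg} gives $\cD^+_\alpha\cD^+_\beta=\frac12\varepsilon_{\alpha\beta}\cD^2+c^{++}M_{\alpha\beta}$. Equations \eqref{ab} follow by contraction, using
\begin{equation}
\begin{gathered}
y^\alpha\partial^\beta\varepsilon_{\alpha\beta}=N,\qquad\partial^\alpha y^\beta\varepsilon_{\alpha\beta}=-(N+2),\\
y^\alpha\partial^\beta M_{\alpha\beta}=\partial^\alpha y^\beta M_{\alpha\beta}=\tfrac12N(N+2),\qquad
y^\alpha y^\beta M_{\alpha\beta}=\partial^\alpha\partial^\beta M_{\alpha\beta}=0 .
\end{gathered}
\end{equation}
Equation \eqref{split} is the identity $\partial_\alpha\cD^+_\beta-\partial_\beta\cD^+_\alpha=\varepsilon_{\alpha\beta}b$ contracted with $y^\beta$. For \eqref{D2D} we combine
\[
[D^{--},\cD^2]=\cD^{-\alpha}\cD^+_\alpha+\cD^{+\alpha}\cD^-_\alpha,\qquad
\cD^{+\alpha}\cD^-_\alpha=\cD^{-\alpha}\cD^+_\alpha+2I .
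\]

For two analytic multiplets, \eqref{mult} implies
\begin{equation}
\begin{aligned}
\cD^+_\alpha\la B,B'\ra&=-c^{++}\big(\la A,y_\alpha B'\ra+\la y_\alpha B,A'\ra\big)=c^{++}\cD^+_\alpha\la A,A'\ra,\\
\cD^+_\alpha\la\bar B,\bar B'\ra&=-c^{++}\big(\la y_\alpha C,\bar B'\ra-\la\bar B,y_\alpha C'\ra\big)=-c^{++}\cD^+_\alpha\la C,C'\ra .
\end{aligned}
\end{equation}
Hence $\cD^+_\alpha\cP=0$. The mirror map leaves $\cP$ unchanged, so $\bD^+_\da\cP=0$ as well.

In proving \eqref{PPsi} we may assume that $\Psi$ vanishes near the poles. Write $c$ for $c^{++}$ and put $W=(A,c^{-1}A')$. Since $\bar B'=\cU\bar bA'/[(n+1)^2c]$, eq.~\eqref{adj} gives $(\Psi,\bar B')=W/(n+1)^2$. On the other hand, \eqref{parts} and \eqref{mult2} give
\begin{equation}
(B,c^{-2}B')=(\bar B,c^{-2}\bar B')=\frac n{n+1}\,W,\qquad
(\bar B,c^{-2}\bar B')=-\frac{n+1}{n}\,(C,c^{-1}C').
\end{equation}
Taking $\Theta=1$ in \eqref{anint}, we find
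\begin{equation}
\int\dz\,\cP(G,G')=\Big(1-\frac{2n}{n+1}+\frac{n^2}{(n+1)^2}\Big)W=\frac{W}{(n+1)^2},
\end{equation}
which proves \eqref{PPsi}.

\section{Auxiliary fields}\label{appB}

Set $c^{ij}=0$ and take constant fields in \eqref{WZ}. Then
\begin{equation}\label{Eflat}
2\cE^+=\cD^2\bar b\,A^{--}+\bD^2a\,C^{--},\qquad \cD^2t^{--}=\bD^2\bar t^{--}=-4 .
\end{equation}
The harmonic derivatives simply rotate the doublets $\theta^\pm$, $\bar\theta^\pm$ and $u^\pm$. Put $t^{+-}=\theta^{+\alpha}\theta^-_\alpha$. Acting with $D^{++}$, one checks that the solution of \eqref{zc} maps monomials as follows:
\begin{equation}\label{map}
\begin{aligned}
\theta^{-\alpha}\theta^{+\beta}\,\bar t^{++}&\mapsto\theta^{-(\alpha}\theta^{+\beta)}\,\bar t^{--}-\tfrac12\varepsilon^{\alpha\beta}t^{--}\bar t^{+-},\\
\theta^{-\alpha}t^{++}\bar\theta^{+\da}&\mapsto-\theta^{+\alpha}t^{--}\bar\theta^{-\da},\\
t^{++}\bar\theta^{+\da}u^-_i&\mapsto-\tfrac12t^{--}\bar\theta^{-\da}u^+_i+\tfrac14u^-_i(D^{--})^2\big(t^{++}\bar\theta^{+\da}\big).
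\end{aligned}
\end{equation}
The mirror formulas also hold.

\medskip
\noindent\textbf{Fermions.} The last line of \eqref{map} gives $\cE^+|_{\theta=0}=\hat\rho^iu^+_i$, with $\hat\rho$ as in \eqref{rhohat}. The variation with $\Psi\propto t^{--}\bar t^{--}t^{++}\bar t^{++}\delta\bar\chi^-$ changes only $\bar\chi$. Since $\delta S_s=2(\Psi,\cE^+)$, the field $\bar\chi$ enters the action through a non-zero multiple of $\la\bar\chi^i,\hat\rho_i\ra$. The conjugate statement holds for $\chi$.

\medskip
\noindent\textbf{Triplets.} The fields $V,V'$ do not mix with the singlets. For them $B=\bar B=0$, so each Lorentz component of $A$ and $C$ is an ordinary vector multiplet prepotential. The action reduces to the usual auxiliary term of that multiplet \cite{book}. It is a non-zero multiple of $\la V^{ij},V_{ij}\ra+\la V'^{ij},V'_{ij}\ra$.

\medskip
\noindent\textbf{Singlets.} A null vector of the quadratic form in $P,T$ is a constant solution of the field equations. We show that there is none. We have $\bar B=t^{++}\bar\theta^{+\da}\bar P_\da+\bar t^{++}\theta^{+\alpha}\bar T_\alpha$. The irreducible parts of $\bar P$ and $\bar T$ are
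\begin{equation}
\bar\pi=\bar y^\da\bar P_\da,\qquad\bar\sigma=\bar\partial^\da\bar P_\da,\qquad
\bar\omega=y^\alpha\bar T_\alpha,\qquad\bar\tau=\partial^\alpha\bar T_\alpha ,
\end{equation}
and we denote their mirror images by $\pi,\sigma,\omega,\tau$. Equations \eqref{flat} and \eqref{map} give
\begin{equation}
\begin{aligned}
\cD^2\bar bA^{--}&=2\bar\theta^{+\da}\big[-\bar\partial_\da\pi-(n+2)\bar P_\da+\bar y_\da\bar\sigma\big]+4(\theta^+y)\tau,\\
\bD^2aC^{--}&=4(\bar\theta^+\bar\partial)\pi-2\theta^{+\alpha}\big[y_\alpha\tau+n\bar T_\alpha+y^\beta\partial_\alpha\bar T_\beta\big].
\end{aligned}
\end{equation}
By \eqref{Eflat},
\begin{equation}
\cE^+=\bar\theta^{+\da}\big[\bar\partial_\da\pi-(n+2)\bar P_\da+\bar y_\da\bar\sigma\big]+\theta^{+\alpha}\big[y_\alpha\tau-n\bar T_\alpha-y^\beta\partial_\alpha\bar T_\beta\big].
\end{equation}
We contract the first bracket with $\bar y^\da$ and $\bar\partial^\da$, and the second with $y^\alpha$ and $\partial^\alpha$. The equation $\cE^+=0$ becomes
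\begin{equation}
n\pi-(n+2)\bar\pi=0,\qquad 2(n+1)\bar\sigma=0,\qquad 2n\bar\omega=0,\qquad(n+1)\tau+(n-1)\bar\tau=0 .
\end{equation}
The mirror equation exchanges barred and unbarred fields. The two $2\times2$ systems, for $\pi,\bar\pi$ and for $\tau,\bar\tau$, have determinants $-4(n+1)$ and $4n$. Hence $P=T=\bar P=\bar T=0$, and the quadratic form is nondegenerate for every $n\ge1$.

\begin{thebibliography}{99}

\bibitem{GIKOS} A.~Galperin, E.~Ivanov, S.~Kalitzin, V.~Ogievetsky and E.~Sokatchev, {\it Unconstrained $\mathcal N=2$ matter, Yang--Mills and supergravity theories in harmonic superspace}, Class. Quant. Grav. {\bf 1} (1984) 469.

\bibitem{book} A.~S.~Galperin, E.~A.~Ivanov, V.~I.~Ogievetsky and E.~S.~Sokatchev, {\it Harmonic superspace}, Cambridge University Press, 2001.

\bibitem{BIZ1} I.~Buchbinder, E.~Ivanov and N.~Zaigraev, {\it Unconstrained off-shell superfield formulation of $4D,\mathcal N=2$ supersymmetric higher spins}, JHEP {\bf 12} (2021) 016 [arXiv:2109.07639].

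\bibitem{BIZ2} I.~Buchbinder, E.~Ivanov and N.~Zaigraev, {\it Off-shell cubic hypermultiplet couplings to $\mathcal N=2$ higher spin gauge superfields}, JHEP {\bf 05} (2022) 104 [arXiv:2202.08196].

\bibitem{BIZ3} I.~Buchbinder, E.~Ivanov and N.~Zaigraev, {\it $\mathcal N=2$ higher spins: superfield equations of motion, the hypermultiplet supercurrents, and the component structure}, JHEP {\bf 03} (2023) 036 [arXiv:2212.14114].

\bibitem{BKS} E.~I.~Buchbinder, S.~M.~Kuzenko and I.~B.~Samsonov, {\it Massless higher-spin supermultiplets in 5D harmonic superspace}, JHEP {\bf 02} (2026) 122 [arXiv:2509.06604].

\bibitem{Z26} N.~Zaigraev, {\it Gauge-invariant off-shell actions for massive $4D,\mathcal N=2$ BPS higher-spin supermultiplets}, arXiv:2612.35496.

\bibitem{BIZ4} I.~Buchbinder, E.~Ivanov and N.~Zaigraev, {\it $\mathcal N=2$ superconformal higher-spin multiplets and their hypermultiplet couplings}, JHEP {\bf 08} (2024) 120 [arXiv:2404.19016].

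\bibitem{IZ26} E.~Ivanov and N.~Zaigraev, {\it $\mathcal N=2$ conformal higher-spin actions in harmonic superspace}, arXiv:2610.40274.

\bibitem{IZ} E.~Ivanov and N.~Zaigraev, {\it $\mathcal N=2$ AdS hypermultiplets in harmonic superspace}, arXiv:2509.01406.

\bibitem{GS} T.~Gargett and I.~Samsonov, {\it Analytic action principle in $\mathcal N=2$ AdS$_4$ harmonic superspace}, arXiv:2510.08905.

\bibitem{KK} N.~E.~Koning and S.~M.~Kuzenko, {\it Anti-de Sitter flag superspace}, arXiv:2512.14347.

\bibitem{BI26} I.~L.~Buchbinder and E.~A.~Ivanov, {\it Supersymmetry at BLTP: recent progress in two directions}, arXiv:2606.25063.

\bibitem{KS} S.~M.~Kuzenko and A.~G.~Sibiryakov, {\it Free massless higher superspin superfields on the anti-de Sitter superspace}, Phys. Atom. Nucl. {\bf 57} (1994) 1257 [arXiv:1112.4612].

\bibitem{GKS} S.~J.~Gates, Jr., S.~M.~Kuzenko and A.~G.~Sibiryakov, {\it $\mathcal N=2$ supersymmetry of higher superspin massless theories}, Phys. Lett. B {\bf 412} (1997) 59 [hep-th/9609141].

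\bibitem{SS} A.~Y.~Segal and A.~G.~Sibiryakov, {\it Explicit $\mathcal N=2$ supersymmetry for higher spin massless fields in $D=4$ AdS superspace}, Int. J. Mod. Phys. A {\bf 17} (2002) 1207 [hep-th/9903122].

\bibitem{BK} D.~Butter and S.~M.~Kuzenko, {\it $\mathcal N=2$ AdS supergravity and supercurrents}, JHEP {\bf 07} (2011) 081 [arXiv:1104.2153].

\bibitem{KR} S.~M.~Kuzenko and E.~S.~N.~Raptakis, {\it Extended superconformal higher-spin gauge theories in four dimensions}, JHEP {\bf 12} (2021) 210 [arXiv:2104.10416].

\bibitem{HH} P.~J.~Heslop and P.~S.~Howe, {\it Aspects of $\mathcal N=4$ SYM}, JHEP {\bf 01} (2004) 058 [hep-th/0307210].

\bibitem{IS} E.~A.~Ivanov and A.~S.~Sorin, {\it Superfield formulation of $OSp(1,4)$ supersymmetry}, J. Phys. A {\bf 13} (1980) 1159.

\bibitem{Zupnik} B.~M.~Zupnik, {\it Background harmonic superfields in $\mathcal N=2$ supergravity}, Theor. Math. Phys. {\bf 116} (1998) 964 [hep-th/9803202].

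\bibitem{KT} S.~M.~Kuzenko and G.~Tartaglino-Mazzucchelli, {\it Field theory in $4D$ $\mathcal N=2$ conformally flat superspace}, JHEP {\bf 10} (2008) 001 [arXiv:0807.3368].

\bibitem{Butter} D.~Butter, {\it On conformal supergravity and harmonic superspace}, JHEP {\bf 03} (2016) 107 [arXiv:1508.07718].

\bibitem{F} C.~Fronsdal, {\it Massless fields with integer spin}, Phys. Rev. D {\bf 18} (1978) 3624.

\bibitem{FF} J.~Fang and C.~Fronsdal, {\it Massless fields with half-integral spin}, Phys. Rev. D {\bf 18} (1978) 3630.

\bibitem{Curt} T.~Curtright, {\it Massless field supermultiplets with arbitrary spin}, Phys. Lett. B {\bf 85} (1979) 219.

\bibitem{FAdS} C.~Fronsdal, {\it Singletons and massless, integral-spin fields on de Sitter space}, Phys. Rev. D {\bf 20} (1979) 848.

\bibitem{FFAdS} J.~Fang and C.~Fronsdal, {\it Massless, half-integer-spin fields in de Sitter space}, Phys. Rev. D {\bf 22} (1980) 1361.

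\end{thebibliography}
\end{document}
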